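\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,booktabs,array,enumitem,tikz}
\usepackage[hidelinks]{hyperref}
\usepackage{xurl}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Ot}{\widetilde O}
\newcommand{\R}{\mathbb R}
\title{Below the Five-Sixths Exponent for Largest Empty Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We compute a maximum-volume empty axis-parallel box among $n$ points in $\R^d$ in deterministic $\Ot(n^{(2d+1)/3})$ time, for every fixed $d\ge3$. This improves Chan's exponents (SoCG 2021), which are $5/2$ for $d=3$ and $(5d+2)/6$ for $d\ge4$, and answers a question of Gorbachev and K\"unnemann (SoCG 2023). For anchored boxes the exponent falls from about $5d/12$ to $d/3$, and for maximum perimeter it falls to $2d/3$. All three bounds come from one spatial partition, which charges two staircases only for the places where they interleave. It splits the complement of $n$ orthants in $\R^D$ into $\Ot(n^{D/3})$ Cartesian products of intervals and planar staircase regions. We also raise the conditional lower bound for combinatorial algorithms from exponent $d/4$ to $\lfloor d/2\rfloor$ for $d\ge4$.
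\end{abstract}

\section{Introduction}
Given $n$ points in a bounding box in $\R^d$, the largest empty box problem asks for an axis-parallel sub-box of maximum volume that avoids them. The planar case, introduced in~\cite{nlh}, takes near-linear time~\cite{as}. For $d\ge3$, listing all maximal empty boxes takes $\Ot(n^d)$ time~\cite{bk}. Chan~\cite{chan21} gave the first polynomial improvements, which to our knowledge are still the best bounds. Gorbachev and K\"unnemann~\cite[Section 1.2]{gk} asked whether his algorithms can be improved, or whether a lower bound above $n^{d/4-o(1)}$ can be proved. We improve the algorithms in every dimension $d\ge3$. We also prove such a lower bound, for unanchored boxes and combinatorial algorithms.

Our approach resembles the one that di Gravina and Di Gregorio~\cite{gg} use for grid range updates. They divide space into trellised cells~\cite{oy}, charge each cell only for its partial operations, and compress each uninterrupted stretch of the other operations into $O(1)$ synthetic ones. Here the stretches are runs of corners on a staircase, ordered by coordinate instead of time. A run is interrupted when a second staircase has a corner inside it on a shared variable, and we call such a change of staircase an \emph{alternation}. An alternation involves three variables, and under cutting it behaves like a point with three coordinates. Alternations can therefore be removed at the same cost as three-sided constraints.

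\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllcc@{}}\toprule
Objective & Boxes & Dimension & Previous exponent~\cite{chan21} & New exponent\\\midrule
volume & arbitrary & $d=3$ & $5/2$ & $7/3$\\
volume & arbitrary & $d\ge4$ & $(5d+2)/6$ & $(2d+1)/3$\\
perimeter & arbitrary & $d\ge4$ & $(5d+2)/6$ & $2d/3$\\
volume, perimeter & anchored & $d\ge4$ & $d/3+\lfloor d/2\rfloor/6$ & $d/3$\\\bottomrule
\end{tabular}
\caption{Running-time exponents, up to subpolynomial factors. The new algorithms are deterministic and use no fast matrix multiplication.}
\label{tab:bounds}
\end{table}

The formulation by orthants in $D=2d$ variables is Chan's~\cite{chan21}, as is the scheme of simplifying and then cutting at weighted medians~\cite{chan13}. His partition has about $n^{D/3}$ cells containing only two-sided constraints. Any two variables may still constrain each other in such a cell, and solving it adds a term linear in $d$ to the exponent. Our partition has the same size up to logarithmic factors, but its remaining constraints form a matching. The extra term becomes $1/3$ for volume and disappears for separable objectives. The exact exponent remains open: for volume, our bounds leave the range from $\lfloor d/2\rfloor$ to $(2d+1)/3$.

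\paragraph{Model.} The dimension is fixed. Boxes are open and axis-parallel, and a box is \emph{empty} if it contains no input point. An \emph{anchored} box shares the lower corner of the bounding box. \emph{Perimeter} means the sum of the side lengths. General position is not assumed. We use the real RAM; a word RAM suffices when the coordinates are polynomially bounded integers. The notation $\Ot$ hides factors polylogarithmic in $n$.

\begin{assumption}[Combinatorial clique hypothesis]\label{ass:clique}
For no $k\ge3$ and $\varepsilon>0$ does a combinatorial algorithm detect a $k$-clique in an $N$-vertex graph in $O(N^{k-\varepsilon})$ time.
\end{assumption}
As usual, ``combinatorial'' informally excludes fast matrix multiplication and related algebraic methods. Only the lower bound uses this assumption.

\section{Two geometric tools}\label{sec:tools}
\subsection{Staircases and alternations}
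Fix $D\ge3$ variables. An \emph{orthant} $o$ has a set of \emph{sides} $J\subseteq[D]$ and a \emph{threshold} $o_j$ for each $j\in J$. It forbids the points $x$ with $x_j>o_j$ for all $j\in J$. An \emph{instance} is a cell $\prod_j(a_j,b_j]$ together with a list of orthants. Its \emph{free set} consists of the points of the cell that are not forbidden. A value $\theta$ is \emph{live} on variable $j$ if $a_j<\theta<b_j$.

We \emph{normalize} an instance in three steps. They preserve the free set and take near-linear time.
\begin{enumerate}
\item Delete every orthant with $o_j\ge b_j$ on some side. From the others, erase every side with $o_j\le a_j$. If an orthant has no side left, the free set is empty and we discard the instance.
\item For every orthant whose only side is $j$, replace $b_j$ by $\min(b_j,o_j)$. Then delete every orthant that now has $o_j\ge b_j$ on some side.
\item Among two-sided orthants with the same sides, remove duplicates and delete those contained in another.
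\end{enumerate}
Afterwards all thresholds are live and every orthant has at least two sides. Orthants with three or more sides are \emph{wide}. Those with sides $\{j,k\}$ are the \emph{corners} of the \emph{staircase} $S_{jk}=S_{kj}$. Along a staircase, one threshold strictly increases while the other strictly decreases.

We measure a normalized instance by three kinds of \emph{marks}. Each mark has a \emph{support}, which is a set of variables, and one live threshold on each variable of its support.
\begin{itemize}
\item A \emph{corner} of $S_{jk}$ is a mark with support $\{j,k\}$.
\item A \emph{triple} is a wide orthant together with three of its sides. These sides are its support.
\item For distinct $i,j,k$ with $i<k$, merge $S_{ij}$ and $S_{jk}$ into one list sorted by $j$-threshold, placing $S_{ij}$ first on ties. An \emph{alternation} with middle variable $j$ is a pair $c\in S_{ij}$, $c'\in S_{jk}$ that is consecutive in this list, in either order. Its support is $\{i,j,k\}$ and its thresholds are $c_i,c_j,c'_k$.
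\end{itemize}
An instance with $m$ orthants has $O(m)$ marks, and sorting finds them all.

\emph{Cutting} variable $h$ at a live value $\theta$ produces two children. They use the intervals $(a_h,\theta]$ and $(\theta,b_h]$ for $h$, and each is then normalized. A mark of the parent \emph{passes} to the first child if $h$ is outside its support or its $h$-threshold is smaller than $\theta$. It passes to the second child if $h$ is outside its support or its $h$-threshold is larger than $\theta$.

\begin{lemma}[One cut]\label{lem:cut}
Suppose a normalized instance with $T$ triples is cut. For each kind of mark and each support, a child has at most as many such marks as pass to it, plus $O(T+1)$. For triples there is no additive term.
\end{lemma}
\begin{proof}
Only the lower endpoint of the cut variable can increase, so every orthant loses at most one side. Each triple of the child is a triple of the parent that passes. A corner of the child is either a corner of the parent that passes, or is \emph{new}, meaning that it had exactly three sides in the parent. There are at most $T$ new corners.

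For alternations, fix $i,j,k$. Let $R\subseteq S_{ij}$ and $R'\subseteq S_{jk}$ consist of the parent's corners whose two thresholds are both live in the child's cell. Since the thresholds are monotone along a staircase, $R$ and $R'$ are contiguous parts of their staircases.

Consider a consecutive pair in the merged list of $R$ and $R'$ that has one member in each part. If it was consecutive in the parent's list, it is an alternation that passes. Otherwise some removed corner lay between its members. If that corner belongs to the staircase of the earlier member, contiguity makes the earlier member the last of its part. If it belongs to the staircase of the later member, the later member is the first of its part. Hence at most four pairs are of this second type.

The child's two staircases arise from $R$ and $R'$ by inserting new corners and deleting redundant ones. In a two-colored list, an insertion adds at most two color changes and a deletion adds none. The additive term for this list is thus at most $4+2T$. Each support has three choices of middle variable.
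\end{proof}

The lemma would fail if we counted the overlap of two staircases instead of their alternations. One new corner can extend a staircase across arbitrarily many corners of another, but it adds at most two alternations.

\subsection{Decomposition into planar factors}
Call a normalized instance \emph{factored} if it has no wide orthant and every variable belongs to at most one nonempty staircase. Its free set is then a Cartesian product of intervals and planar regions below staircases. For $n\ge2$ orthants, put $\lambda=\lceil\log_2n\rceil$ and let $W$ be the least power of two with $W^3\ge\lambda n$. Thus $W=\Theta((n\log n)^{1/3})$.

\begin{lemma}[Product decomposition]\label{lem:product}
In $\Ot(W^{D+1})$ time, the free set of $n$ orthants can be partitioned into the free sets of $O(W^D)$ factored instances, each with $O(W)$ corners.
\end{lemma}
\begin{proof}
\emph{The tree.} Normalize the input and build a tree of $D\log_2W$ levels of cuts, assigning the variables to the levels cyclically. At a node, let $\omega_j$ be $2$ raised to the number of earlier levels assigned to $j$, and let $\omega=\min_j\omega_j$. The variable $h$ to be cut has $\omega_h=\omega$. All $\omega_j$ are at most $2\omega$, both at the node and at its children.

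Give a corner or an alternation the weight $\prod_j\omega_j$, taken over its support. Give a triple $\lambda$ times this product. Let $U$ be the total weight of the marks at the node.

Cut $h$ at a weighted median of the $h$-thresholds of the marks whose support contains $h$. Of these marks, those passing to any one child have at most half of their total weight. Doubling $\omega_h$ doubles their weights and changes no others. Therefore all marks passing to a child, weighed as in that child, have total weight at most $U$. If no support contains $h$, create a single identical child; the same statement holds.

\emph{The weight bound.} Let the node have $T$ triples, so that $T\lambda\omega^3\le U$. By Lemma~\ref{lem:cut}, a child has only $O(T+1)$ marks beyond those already counted. None of them is a triple, so each weighs at most $8\omega^3$. For a constant $c$ depending only on $D$, the child's total weight satisfies
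\begin{equation}\label{eq:weight}
U'\le U+c(T+1)\omega^3\le(1+c/\lambda)\,U+c\,\omega^3.
\end{equation}
The tree has depth $O(\lambda)$, so the factors $1+c/\lambda$ along a path multiply to $O(1)$. The terms $\omega^3$ along a path sum to $O(W^3)$. At the root, $U=O(\lambda n)=O(W^3)$. Hence $U=O(W^3)$ at every node, and a node with parameter $\omega$ has
\begin{equation}\label{eq:sizes}
O(W^3/\omega^2)\text{ corners}\qquad\text{and}\qquad O(W^3/\omega^3)\text{ alternations and triples}.
\end{equation}
Its level has at most $(2\omega)^D$ nodes, and each takes time near-linear in its size. Summing $\Ot(\omega^{D-2}W^3)$ over the levels gives $\Ot(W^{D+1})$.

\emph{The leaves.} There are at most $W^D$ leaves. By~\eqref{eq:sizes}, each has $O(W)$ corners and $O(1)$ alternations and triples. In each leaf, first cut at all $O(1)$ thresholds of wide orthants, skipping values that are no longer live. This produces $O(1)$ instances with no wide orthant. By Lemma~\ref{lem:cut}, each still has $O(W)$ corners and $O(1)$ alternations.

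In each of these instances, list the $j$-thresholds of both corners of every alternation with middle variable $j$, for every $j$. Cut at all these $O(1)$ values. No new corner can arise, because no wide orthant remains.

Suppose a resulting instance had corners $c\in S_{ij}$ and $c'\in S_{jk}$ with $i\ne k$. Before the last cuts, the portion of the merged list from $c$ to $c'$ contained an alternation. Its $j$-thresholds lie in the closed interval between $c_j$ and $c'_j$, so they are still live. This is impossible, since we cut at them. All resulting instances are therefore factored.
\end{proof}

\section{Maximum-volume boxes}\label{sec:volume}
\begin{theorem}\label{thm:volume}
For fixed $d\ge3$, a maximum-volume empty box among $n$ points in $\R^d$ can be found in deterministic $\Ot(n^{(2d+1)/3})$ time.
\end{theorem}

\paragraph{Centered boxes.} The \emph{centered} problem also supplies a point $c$, which lies in the bounding box and shares no coordinate with an input point. Only boxes containing $c$ are considered. Write such a box as $\prod_i(c_i-x_{d+i},\,c_i+x_i)$. It contains an input point $p$ exactly when, for every $i$,
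\[
x_i>p_i-c_i\quad\text{if }p_i>c_i,\qquad\qquad x_{d+i}>c_i-p_i\quad\text{if }p_i<c_i.
\]
Thus each input point is an orthant in $D=2d$ variables. The cell is $\prod_j(0,b_j]$, where $b_j$ is the distance from $c$ to the corresponding facet of the bounding box. The volume is $\prod_{i=1}^d(x_i+x_{d+i})$.

The next reduction is standard; we include it to cover equal coordinates.

\begin{lemma}[Centering]\label{lem:center}
For volume or perimeter, an $\Ot(n^\gamma)$ algorithm for the centered problem, with $\gamma>1$, gives an $\Ot(n^\gamma)$ algorithm for the general problem.
\end{lemma}
\begin{proof}
Let $T_i(n)$ be the time needed when $c_1,\ldots,c_i$ are given and the box must contain them on the first $i$ axes. Keep only the points inside the open bounding box. If there are none, return that box.

Otherwise let $z$ be a median of the coordinates on axis $i+1$. Let $z'$ be the next larger value among these coordinates and the upper end of the bounding interval, and put $c_{i+1}=(z+z')/2$. An optimal box is maximal under inclusion, so each of its facets lies at an input coordinate or on the bounding box. If its interval on axis $i+1$ contains $z$, it therefore contains $c_{i+1}$. If not, the box lies on one side of $z$, and each open side contains at most $n/2$ points. Hence
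\[
T_i(n)\le2T_i(n/2)+T_{i+1}(n)+O(n).
\]
Since $T_d(n)=\Ot(n^\gamma)$ and $\gamma>1$, also $T_0(n)=\Ot(n^\gamma)$.
\end{proof}

\paragraph{Inside a factored instance.} The staircases match the variables in one way, and the volume matches them in another. Two matchings form alternating cycles, along which the objective has the Monge property familiar from the planar problem~\cite{as}. We use the SMAWK algorithm~\cite{smawk}. In particular, it finds all column maxima of an implicit positive $r\times r'$ matrix $A$ in $O(r+r')$ time, provided $A(s,t)A(s',t')\ge A(s,t')A(s',t)$ whenever $s<s'$ and $t<t'$. The uncrossing step below is the one used for extremal polygons in~\cite{bddg}.

\begin{lemma}[Staircase cycles]\label{lem:cycle}
For a factored instance in $2d$ positive variables with $m$ corners, $\prod_i(x_i+x_{d+i})$ can be maximized over the free set in $O((m+1)\log(m+2))$ time.
\end{lemma}
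\begin{proof}
Consider a staircase $S_{jk}$ with corners $(p_1,q_1),\ldots,(p_r,q_r)$, sorted by increasing $p$. Every free choice of $(x_j,x_k)$ is dominated by one of the free choices
\[
(p_1,b_k),\ (p_2,q_1),\ \ldots,\ (p_r,q_{r-1}),\ (b_j,q_r).
\]
Call $\{j,k\}$ a \emph{block}, with these $r+1$ candidates. An even number of variables lie in no staircase. Pair them arbitrarily into blocks with the single candidate $(b_j,b_k)$. The objective is increasing, so it suffices to choose one candidate per block, and all such choices are free.

The blocks and the pairs $\{i,d+i\}$ form alternating cycles, which can be optimized separately. A cycle with one block is solved by scanning its candidates. Otherwise traverse the blocks $1,\ldots,\ell$ of the cycle, entering block $h$ through a variable $u_h$ and leaving through a variable $v_h$. Index its candidates so that $u_h(s)$ increases with $s$; then $v_h(s)$ decreases. With block numbers taken modulo $\ell$, the cycle contributes
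\[
F(s_1,\ldots,s_\ell)=\prod_{h=1}^{\ell}g_h(s_h,s_{h+1}),\qquad g_h(s,t)=v_h(s)+u_{h+1}(t)>0.
\]
For $s<s'$ and $t<t'$, expanding the products gives
\begin{equation}\label{eq:monge}
g_h(s,t)g_h(s',t')-g_h(s,t')g_h(s',t)=\bigl(v_h(s)-v_h(s')\bigr)\bigl(u_{h+1}(t')-u_{h+1}(t)\bigr)\ge0.
\end{equation}
Write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum of index vectors. Applying~\eqref{eq:monge} to each factor yields
\begin{equation}\label{eq:uncross}
F(\sigma\wedge\tau)\,F(\sigma\vee\tau)\ge F(\sigma)\,F(\tau).
\end{equation}

We maximize $F$ recursively over a product of index ranges. Fix $s_1$ to the middle $\mu$ of its range, and find the best vector $\sigma$ with $\sigma_1=\mu$ by dynamic programming along the cycle. Each step takes the column maxima of a matrix $\mathrm{val}(s)\,g_h(s,t)$ with $\mathrm{val}(s)>0$. By~\eqref{eq:monge}, SMAWK does this in time linear in the lengths of the ranges.

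Let $\tau$ be any vector in the current ranges with $\tau_1<\mu$. The first coordinate of $\sigma\vee\tau$ is $\mu$, so $F(\sigma\vee\tau)\le F(\sigma)$. Then~\eqref{eq:uncross} gives $F(\sigma\wedge\tau)\ge F(\tau)$. The search with $s_1<\mu$ may thus be restricted to vectors at most $\sigma$. Symmetrically, the search with $s_1>\mu$ may be restricted to vectors at least $\sigma$.

At any one depth of the recursion, the ranges of $s_1$ are disjoint. For each other block, the ranges are ordered and consecutive ones share at most one index. Each depth therefore costs $O(m+1)$, and there are $O(\log(m+2))$ depths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
For the centered problem, apply Lemma~\ref{lem:product} with $D=2d$. Solve each of the $O(W^{2d})$ factored instances in $\Ot(W)$ time by Lemma~\ref{lem:cycle}, and return the best point. The total is $\Ot(W^{2d+1})=\Ot(n^{(2d+1)/3})$. Lemma~\ref{lem:center} removes the center.
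\end{proof}

\section{Anchored boxes and perimeter}\label{sec:separable}
\begin{theorem}\label{thm:separable}
For fixed $d\ge3$, an empty anchored box of maximum volume or perimeter can be found in deterministic $\Ot(n^{d/3})$ time. An arbitrary empty box of maximum perimeter can be found in deterministic $\Ot(n^{2d/3})$ time.
\end{theorem}

\paragraph{Separable objectives.} All three problems maximize $f(x)=\prod_jx_j$ or $f(x)=\sum_jx_j$ over the free set of $n$ orthants in positive variables. For an anchored box $\prod_j(0,x_j)$ we have $D=d$, and the thresholds are the coordinates of the points. For the centered perimeter problem we have $D=2d$.

For these objectives, the better of two choices for a pair of variables does not depend on the other variables. This permits a spatial analogue of the gap compression of~\cite{gg}.

\begin{lemma}[Run compression]\label{lem:run}
Consider a normalized instance with $A$ alternations and $T$ triples. In near-linear time we can replace it by a normalized instance with $O(A+T+1)$ orthants. The new free set is contained in the old one and has the same maximum of $f$. The number of marks of each kind and support does not increase.
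\end{lemma}
\begin{proof}
Process the staircases one at a time. Let $S=S_{jk}$ have corners $(p_1,q_1),(p_2,q_2),\ldots$, sorted by increasing $p$. Call the gap between corners $l$ and $l+1$ \emph{interrupted} if an orthant outside $S$ has a $j$-threshold in $[p_l,p_{l+1}]$ or a $k$-threshold in $[q_{l+1},q_l]$.

A threshold of a wide orthant interrupts at most two gaps. If a corner of another staircase interrupts a gap, then corner $l$ or corner $l+1$ belongs to an alternation. This also holds on ties, since thresholds within one staircase are distinct. Hence $O(A+T)$ gaps are interrupted. They divide $S$ into $O(A+T+1)$ \emph{runs}.

Take a run $g,\ldots,h$ with at least three corners. Among the points $(p_{l+1},q_l)$ with $g\le l<h$, let $l=r$ give the largest product or sum, according to $f$. Replace the run by the two synthetic corners
\[
(p_g,q_r)\qquad\text{and}\qquad(p_{r+1},q_h),
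\]
as in Figure~\ref{fig:run}. The result is again a staircase. Every removed orthant is contained in a synthetic one, so the free set can only shrink.

Suppose $x$ was free and is now forbidden. Then $x_j>p_g$ and $x_k>q_h$. The old corners $h$ and $g$ force $x_j\le p_h$ and $x_k\le q_g$. Thus $(x_j,x_k)$ lies in the rectangle
\[
Q=(p_g,p_h]\times(q_h,q_g].
\]
Choose $l$ with $p_l<x_j\le p_{l+1}$. The old corner $l$ forces $x_k\le q_l$. Moving $(x_j,x_k)$ to $(p_{r+1},q_r)\in Q$ therefore does not decrease $f$.

The moved point is free in the new instance. It avoids the two synthetic corners. It avoids earlier corners of $S$ because $q_r\le q_g$, and later ones because $p_{r+1}\le p_h$. No orthant outside $S$ distinguishes two points of $Q$, since the run has no interrupted gap. The maximum is preserved.

Finally, on each variable the new thresholds of $S$ are a subset of the old ones. Every merged list, viewed as a colored sequence of values, becomes a subsequence of itself. The number of alternations does not increase, and wide orthants are untouched. We may therefore treat all runs of all staircases in turn.
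\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.95cm,y=0.7cm,font=\small]
\fill[gray!18] (1,5)--(1,4)--(2,4)--(2,3.3)--(3,3.3)--(3,2.2)--(4,2.2)--(4,1.6)--(5,1.6)--(5,1)--(6.5,1)--(6.5,5)--cycle;
\draw[thick] (1,5)--(1,4)--(2,4)--(2,3.3)--(3,3.3)--(3,2.2)--(4,2.2)--(4,1.6)--(5,1.6)--(5,1)--(6.5,1);
\draw[dashed,thick] (1,4)--(1,3.3)--(2,3.3) (3,2.2)--(3,1)--(5,1);
\foreach \x/\y in {1/4,2/3.3,3/2.2,4/1.6,5/1} \fill (\x,\y) circle (1.6pt);
\foreach \x/\y in {1/3.3,3/1} \draw[fill=white] (\x,\y) circle (2.2pt);
\node at (3,3.3) {$\times$};
\node[anchor=south west] at (3,3.3) {$(p_{r+1},q_r)$};
\node[anchor=north east] at (1,3.3) {$(p_g,q_r)$};
\node[anchor=north east] at (3,1) {$(p_{r+1},q_h)$};
\node at (5.3,2.8) {forbidden};
\end{tikzpicture}
\caption{Two synthetic corners (white) replace an uninterrupted run (black). The best point of the run (cross) stays free.}
\label{fig:run}
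\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:separable}]
Build the tree of Lemma~\ref{lem:product}, applying Lemma~\ref{lem:run} at every node before choosing its cut. Compression does not increase $U$, so~\eqref{eq:weight} and~\eqref{eq:sizes} remain valid. It preserves the optimum and never makes a forbidden point free.

After compression, a node with parameter $\omega$ has only $O(W^3/\omega^3)$ orthants. Its children are built from this list in near-linear time. A level thus costs $\Ot(\omega^{D-3}W^3)$, which is $\Ot(W^D)$ because $D\ge3$. Each of the at most $W^D$ leaves has constant size and is solved by enumeration. The total time is $\Ot(n^{D/3})$. Take $D=d$ for anchored boxes. For arbitrary boxes of maximum perimeter, take $D=2d$ and apply Lemma~\ref{lem:center}.
\end{proof}

\section{A conditional lower bound}\label{sec:lower}
\begin{theorem}\label{thm:lower}
Fix $d\ge4$ and $g\ge1$, and put $q=\lfloor d/2\rfloor$. Detecting a clique of size $2qg$ in an $N$-vertex graph reduces in $O(N^{2g+1})$ time to one maximum-volume empty box instance in $\R^d$, with $O(N^{2g+1})$ points and polynomially bounded integer coordinates. Under Assumption~\ref{ass:clique}, no combinatorial algorithm solves the problem in $O(n^{\lfloor d/2\rfloor-\varepsilon})$ time for any $\varepsilon>0$.
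\end{theorem}
Giannopoulos et al.~\cite{gkww} encode one choice by a staircase on two axes, which gives exponent $d/4$. The bounds of~\cite{gk} are also at most $d/4$, and they assume the hyperclique hypothesis, which has since been refuted~\cite{fischer,cimy}. We place two choices on each pair of axes, one on either side of the origin. A single point cannot test these two choices against each other. We test them through reversed copies of their digits, a device taken from~\cite{kun,gk}.

\begin{proof}
Assume first that $d=2q$ and $N\ge2$. Put
\[
L=N^{2g},\qquad M=2qL^2,\qquad K=2M+L-1,\qquad V=K^d\Bigl(1-\frac1{2K}\Bigr).
\]
The bounding box is $(-(M+L-1),\,M+L-1)^d$. All points will have integer coordinates, so we need only consider boxes with integer coordinates.

\emph{Registers.} Divide the axes into $q$ pairs, indexed by $p\in\mathbb Z_q$. There are $d$ \emph{registers} $v=(p,\sigma)$, with $\sigma\in\{+1,-1\}$. For a box containing the origin, let $M+\alpha_v$ and $M+\beta_v$ be its extents in direction $\sigma$ on the two axes of pair $p$. Both $\alpha_v$ and $\beta_v$ are at most $L-1$.

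For each $v$ and each $t=1,\ldots,L-1$, insert a point with coordinates $\sigma(M+t-1)$ and $\sigma(M+L-t-1)$ on these two axes and zero elsewhere. The box contains this point exactly when $\alpha_v\ge t$ and $\beta_v\ge L-t$. It avoids all these points exactly when $\alpha_v+\beta_v\le L-1$ for every $v$. Call the box \emph{tight} if it contains the origin and equality holds for every $v$. In a tight box, $0\le\alpha_v\le L-1$.

\emph{Volumes.} We claim that an empty box has volume at least $V$ exactly when it is tight. Note that $K\ge4qL^2$ and $L\ge4$.
\begin{itemize}
\item A box missing the origin has at most half the volume of the bounding box. This is at most $\frac12(K+L)^d\le\frac12e^{1/8}K^d<V$.
\item For an empty box containing the origin, the two side lengths of each pair sum to at most $2K$. If it is not tight, some pair sums to at most $2K-1$. Its volume is then at most $K^{d-2}(K-\frac12)^2<V$.
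\item In a tight box, the side lengths of each pair are $K+\eta$ and $K-\eta$ with $|\eta|<L$. Its volume is at least $K^d(1-L^2/K^2)^q\ge K^d(1-qL^2/K^2)\ge V$.
\end{itemize}

\emph{Tests.} Let $v,w$ be registers on different pairs of axes, and let $I_v,I_w\subseteq[0,L-1]$ be integer intervals. If $v=(p,\sigma)$ and $I_v=[s,s']$, use the coordinates $\sigma(M+s-1)$ and $\sigma(M+L-2-s')$ on the axes of $v$. Do likewise for $w$, and put zero on all other axes. A tight box contains the resulting point exactly when $\alpha_v\in I_v$ and $\alpha_w\in I_w$.

Write $\alpha_v$ in base $N$ with digits $\alpha_v[1],\ldots,\alpha_v[2g]$, most significant first, and identify digits with vertices. Fixing a prefix of the digits defines an interval. Hence any condition on the first $\ell$ digits of $\alpha_v$ and the first $\ell'$ digits of $\alpha_w$ can be enforced by at most $N^{\ell+\ell'}$ points.

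For $v=(p,\sigma)$, put $v^+=(p+1,\sigma)$ and $\bar v=(p,-\sigma)$. Since $q\ge2$, the register $v^+$ uses different axes from $v$ and $\bar v$. Enforce the following conditions.
\begin{enumerate}
\item For $v,w$ on different pairs of axes, the first $g$ digits of $\alpha_v$ and of $\alpha_w$ together form a clique of size $2g$.
\item For $1\le t\le g$, we have $\alpha_{v^+}[2g+1-t]=\alpha_v[t]$.
\item For $1\le s\le t\le g$, the vertex $\alpha_{v^+}[2g+1-t]$ is adjacent to $\alpha_{\bar v}[s]$.
\end{enumerate}
Each condition reads two prefixes of total length at most $2g+1$. The instance therefore has $O(N^{2g+1})$ points.

\emph{Correctness.} If all conditions hold, the first $g$ digits of the $d$ registers form a clique of size $dg$. Condition 1 covers all pairs of digits except those of the form $\alpha_v[t],\alpha_{\bar v}[s]$. Conditions 2 and 3 cover these, applied to $v$ when $s\le t$ and to $\bar v$ otherwise.

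Conversely, given a clique of size $dg$, distribute it among the first $g$ digits of the registers. Condition 2 determines the remaining digits consistently, because $v\mapsto v^+$ is a bijection. All conditions then hold. So the graph has a clique of size $2qg$ exactly when some empty box has volume at least $V$.

For odd $d$, use the construction in dimension $2q$ and add an axis with bounding interval $(-1,1)$, on which every point has coordinate zero. Double $V$. A box missing the origin still has at most half the bounding volume, and a maximal box containing the origin uses the whole new interval.

Finally, suppose the problem takes $O(n^{q-\varepsilon})$ time, where we may assume $\varepsilon<1$. Choose $g$ with $(2g+1)\varepsilon\ge q+1$ and put $k=2qg$. Then $k$-clique takes $O(N^{(2g+1)(q-\varepsilon)})=O(N^{k-1})$ time, contradicting Assumption~\ref{ass:clique}.
\end{proof}

\section{Discussion}
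The three algorithms use one partition and differ in what happens to the staircases. A separable objective lets each uninterrupted run be replaced by its best point. Volume couples opposite facets, so the best point of a run depends on the other runs in its cycle. This accounts for the extra $1/3$ in Theorem~\ref{thm:volume}, and removing it would give near-quadratic time in three dimensions. The larger question is the leading constant for volume, which for combinatorial algorithms now lies between $1/2$ and $2/3$ under Assumption~\ref{ass:clique}. Our partition cannot be made smaller in general: if the variables split into $D/3$ groups of three, each carrying two staircases that alternate $\Theta(n)$ times, then $\Omega(n^{D/3})$ factored cells are needed. Further progress therefore needs cells with larger factors. Theorem~\ref{thm:lower} does not exclude exponents below $d/2$ for algebraic algorithms.

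\paragraph{Use of generative AI.} This paper was produced by an AI system. Its proofs have not been refereed or machine-checked.

\end{document}
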